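\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\PP}[1]{\mathbb{P}\left\{{#1}\right\}}
\newcommand{\One}[1]{\mathbf{1}\left\{{#1}\right\}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\Xt}{X_{\textnormal{test}}}
\newcommand{\Yt}{Y_{\textnormal{test}}}
\newcommand{\aD}{\alpha_{\mathcal{D}}}
\newcommand{\Bin}{\textnormal{Bin}}
\newcommand{\Unif}{\textnormal{Unif}}
\newcommand{\Leb}{\textnormal{Leb}}
\newcommand{\eps}{\epsilon}

\title{Optimal conditional coverage with hierarchical data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
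Lee, Barber and Willett gave distribution-free bounds on the miscoverage rate of a prediction set built from grouped data and, given repeated measurements, on the second moment of its conditional miscoverage rate. This paper extends their construction by allowing negative weights on the calibration scores. A two-sided guarantee for the extended method contains both of their theorems, and reduces the slack in each from $2/(K+1)$ to the sharp value $1/(K+1)$, where $K$ is the number of calibration groups. With $N$ measurements per group, the method controls any bounded monotone function of the conditional miscoverage rate. In particular, it can ensure that this rate exceeds $\alpha$ with probability at most $\delta$, while being, with high probability, no wider than an oracle working at levels $(\alpha-\eps,\delta/2)$. Here
\[\eps\asymp\min\Big\{\alpha,\ \sqrt{\alpha}\,\log(1/\delta)\big/\sqrt{N\min\{N,\log K\}}\Big\},\]
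provided $K\gtrsim\delta^{-1}\log(1/\delta)$. A lower bound over all prediction methods shows that this is optimal in all four parameters, up to universal constants. Nonnegative weights cannot attain this rate.
\end{abstract}

\section{Introduction}
Suppose we use data $\mathcal{D}$ to build a set $\Ch(\Xt)$ that should contain the response $\Yt$ of a new point with features $\Xt$. Its reliability at a feature value $x$ is measured by the conditional miscoverage rate
\[\aD(x)=\PP{\Yt\notin\Ch(\Xt)\mid\mathcal{D},\ \Xt=x}.\]
Throughout, any random numbers used by a method count as part of $\mathcal{D}$. Conformal prediction \citep{vovk2005} bounds the mean of $\aD(\Xt)$. For continuous features, no informative distribution-free method bounds $\aD(x)$ at every $x$ \citep{vovk2012,barber2021}.

\citet{lbw} studied this problem for data that arrive in groups. With $K$ calibration groups, their hierarchical conformal prediction method (HCP) satisfies
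\begin{equation}\label{eqn:old1}\alpha-\frac{2}{K+1}\leq\PP{\Yt\notin\Ch(\Xt)}\leq\alpha.\end{equation}
When each group consists of $N\geq2$ responses at one feature value, their method HCP$^2$ satisfies
\begin{equation}\label{eqn:old2}\alpha^2-\frac{2}{K+1}\leq\EE{\aD(\Xt)^2}\leq\alpha^2.\end{equation}
(Both lower bounds assume there are no ties.) The second guarantee gives $\PP{\aD(\Xt)>c\alpha}\leq1/c^2$, which is vacuous at $c=1$. A more direct target is
\begin{equation}\label{eqn:target}\PP{\aD(\Xt)>\alpha}\leq\delta\quad\text{for every distribution},\end{equation}
which we call \emph{$(\alpha,\delta)$-coverage}. In this work, we sharpen \eqref{eqn:old1} and \eqref{eqn:old2}, extend them to general targets including \eqref{eqn:target}, and determine the smallest possible price of \eqref{eqn:target}.

\subsection{Problem setting}
We fix a score function $s:\mathcal{X}\times\mathcal{Y}\to\R$. It may have been fitted on separate groups, on which we condition. For $t\in[-\infty,\infty]$, let $C_t(x)=\{y:s(x,y)\leq t\}$.

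\paragraph{Hierarchical exchangeability.}
Groups $1,\dots,K$ are used for calibration, and the test point is the first member of group $K+1$. Group $k$ has $N_k\geq1$ observations, with scores $S_{k,1},\dots,S_{k,N_k}$. As in \citet{lbw}, the data are \emph{hierarchically exchangeable} if their law is unchanged by permuting the groups, and also, given the size of any group, by permuting its members.

\paragraph{Special case: repeated measurements.}
Here the groups are independent. In group $k$ we draw $X_k\sim P_X$ and then $N$ i.i.d.\ responses from $P_{Y|X=X_k}$. We write
\[p_t(x)=\PP{s(X,Y)>t\mid X=x}\]
for the conditional miscoverage rate of $C_t$. Since $\Ch\equiv\mathcal{Y}$ satisfies \eqref{eqn:target}, we also need a notion of efficiency. We compare with an oracle that knows the distribution but must meet slightly stricter levels.

\begin{definition}[Resolution]\label{def:res}
Fix $\alpha,\delta,\eta$. A method has \emph{resolution $\eps$} if it has $(\alpha,\delta)$-coverage and, for every distribution and every $t\in\R$,
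\[\PP{p_t(X)>\alpha-\eps}\leq\delta-\eta\quad\Longrightarrow\quad\PP{\Ch(\Xt)\subseteq C_t(\Xt)}\geq1-\eta.\]
\end{definition}
\noindent Smaller $\eps$ is better, and for $\eps>\alpha$ the implication is vacuous. The reader may keep $\eta=\delta/2$ in mind.

\paragraph{Contributions.}
We introduce \emph{signed HCP}, which gives arbitrary real weights to the order statistics within each group. Theorem~\ref{thm:signed} is a two-sided guarantee for it under hierarchical exchangeability alone. As special cases, it gives \eqref{eqn:old1} and \eqref{eqn:old2} with the sharp constant $1$ in place of $2$. Theorem~\ref{thm:upper} replaces the square in \eqref{eqn:old2} by any bounded monotone function, with an oracle inequality. Theorem~\ref{thm:lower} shows that the resulting resolution is optimal among all methods.

\subsection{Related work}
Conformal methods for two-layer data were introduced by \citet{dunn}, and our work builds directly on \citet{lbw}. \citet{mallick} extend HCP to partly observed test groups, and use \eqref{eqn:old1} as their benchmark. The guarantee closest to \eqref{eqn:target} is that of \citet{duchi}, who cover a $1-\alpha$ fraction of a finite sample from a new group with probability $1-\delta$. Our target concerns the unobserved rate $\aD$ instead. Section~\ref{sec:nonneg} compares with their split method.

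HCP and HCP$^2$ can be viewed as instances of conformal risk control \citep{crc}. The lower bound in that work has the same factor of $2$, which is reported there to be unimprovable for general monotone losses. Our argument removes it for step-function losses with no shared jumps. \citet{bai} improve conformal risk control by redistributing its unused budget. Non-monotone losses are treated by \citet{aldirawi} and \citet{angelopoulos}. The latter derives validity from leave-one-out stability, and our proof of validity follows that pattern. We create the stability by randomizing the level, a device familiar from differential privacy \citep{dwork}.

At a fixed threshold, repeated measurements form a binomial mixture. The scales $1/N$ and $1/\sqrt{N\log K}$ were found by \citet{tian} and \citet{vinayak} for estimating the mixing distribution in Wasserstein distance. See \citet{leekennedy} for smooth mixing densities, \citet{ye} for confidence regions, and \citet{basu} for confidence bounds on quantiles based on monotone statistics. A Wasserstein bound, used directly in our problem, would cost a factor $1/\eta$ where we obtain $\log(1/\eta)$, and would miss the factor $\sqrt\alpha$. Pairing polynomial approximation with a dual lower bound is a standard strategy \citep{cailow,wuyang}, and our reduction from prediction to testing is in the style of \citet{barber2020}. To our knowledge, the optimal resolution was not previously known.

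\subsection{Outline}
Section~\ref{sec:signed} presents signed HCP. Section~\ref{sec:repeated} gives the upper and lower bounds for repeated measurements, and Section~\ref{sec:discussion} discusses limitations. The longer proofs are in the Appendix.

\section{Signed hierarchical conformal prediction}\label{sec:signed}

\subsection{Background: HCP and \texorpdfstring{HCP$^2$}{HCP2}}
Let $B_k(t)=\#\{i:S_{k,i}>t\}$. By a \emph{kernel} we mean a function $\ell_m:\{0,\dots,m\}\to\R$ with $\ell_m(0)\geq0$, given for each possible group size $m$. It defines the losses
\[L_k(t)=\ell_{N_k}(B_k(t))\quad\text{for }-\infty\leq t<\infty,\qquad L_k(+\infty)=0.\]
HCP and HCP$^2$ both return $C_T$ with
\[T=\inf\Big\{t\in\R:\sum_{k=1}^KL_k(t)+1\leq(K+1)\delta\Big\},\]
where $\inf\varnothing=+\infty$. HCP uses $\ell_m(j)=j/m$ and $\delta=\alpha$. HCP$^2$ discards groups of size one, and uses $\ell_m(j)=\binom j2/\binom m2$ and $\delta=\alpha^2$. The increment
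\[w_{m,j}=\ell_m(j)-\ell_m(j-1)\]
is the weight given to the $j$th largest score in a group. In both methods these weights are nonnegative.

\subsection{Proposed method: signed HCP}
Now take any kernel, with constants $b,R,W$ such that, for all $m$ and $j$,
\[b-R\leq\ell_m(j)\leq b,\qquad\sum_{i=1}^m(w_{m,i})_-\leq W.\]
Here $(w)_-=\max\{-w,0\}$, so $W$ bounds the total negative weight. Choose $h>0$, or $h=0$ if $W=0$, in which case we read $W/h$ as $0$. Draw $U\sim\Unif[-\frac12,\frac12]$ independently of the data, and set
\[\Lambda=\delta-\frac{WR}{(K+1)h}+hU.\]
The method is then
\begin{equation}\label{eqn:method}
\textnormal{Signed HCP:}\qquad\Ch=C_T,\quad T=\inf\Big\{t\in\R:\sum_{k=1}^KL_k(t)+b\leq(K+1)\Lambda\Big\}.
\end{equation}
It is computed by one pass through the sorted calibration scores.

\begin{theorem}[Two-sided guarantee for signed HCP]\label{thm:signed}
Assume hierarchical exchangeability, and suppose the parameters are such that $\Lambda\geq0$ always. Then
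\[\EE{L_{K+1}(T)}\leq\delta.\]
Suppose also that $\ell_m(0)=0$ and $\ell_m(m)>\delta+h/2$ for all $m$, and that scores from different groups are almost surely distinct. Then
\[\EE{L_{K+1}(T)}\geq\delta-\frac{R}{K+1}\Big(1+\frac{2W}{h}\Big).\]
\end{theorem}

\subsection{Comparison with the guarantees of Lee, Barber and Willett}
The second-moment theorem of \citet{lbw} allows the number of repeats to be random and to depend on $X$. To match it, let $p_{\geq2}=\PP{N_k\geq2}>0$, and let $P_X^{\geq2}$ be the law of $X_k$ given $N_k\geq2$.

\begin{corollary}\label{cor:sharp}
Let $\alpha\in(0,1)$, and suppose scores from different groups are almost surely distinct. Under hierarchical exchangeability, HCP satisfies
\[1-\alpha\leq\PP{\Yt\in\Ch(\Xt)}\leq1-\alpha+\frac1{K+1}.\]
With repeated measurements, HCP$^2$ satisfies
\[\alpha^2-\frac1{(K+1)p_{\geq2}}\leq\mathbb{E}_{P_X^{\geq2}}\left[\aD(\Xt)^2\right]\leq\alpha^2.\]
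For each $K$, neither numerator $1$ can be replaced by a smaller constant.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:signed} with $b=R=1$ and $W=h=0$. For HCP, exchangeability within the test group gives $\EE{L_{K+1}(T)}=\PP{S_{K+1,1}>T}$.

For HCP$^2$, condition on which calibration groups have size at least two, and let $K'$ be their number. Draw the test group conditional on $N_{K+1}\geq2$. These $K'+1$ groups are i.i.d., and the test loss has conditional mean $\aD(\Xt)^2$. Finally, $K'\sim\Bin(K,p_{\geq2})$ gives $\EE{1/(K'+1)}\leq1/((K+1)p_{\geq2})$.

For sharpness, take all groups of size one for HCP, or size two for HCP$^2$. Then $L_k(t)=\One{\min_iS_{k,i}>t}$, so $\EE{L_{K+1}(T)}=\lfloor(K+1)\delta\rfloor/(K+1)$. Let $(K+1)\delta$ approach an integer from below.
\end{proof}

\section{Conditional coverage with repeated measurements}\label{sec:repeated}
From now on, each group consists of $N$ repeated measurements, and we write $\ell=\ell_N$. Define
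\[f_\ell(p)=\sum_{j=0}^N\ell(j)\binom Njp^j(1-p)^{N-j}.\]
Every polynomial of degree at most $N$ equals $f_\ell$ for a unique vector $\ell$, and $\ell(0)=f_\ell(0)$. Given $\mathcal{D}$ and $\Xt$, the count $B_{K+1}(T)$ is $\Bin(N,\aD(\Xt))$. Also, if $T=\infty$, then $L_{K+1}(T)=\aD(\Xt)=0$. So Theorem~\ref{thm:signed} gives
\begin{equation}\label{eqn:majorant}
\EE{\phi(\aD(\Xt))}\leq\delta\qquad\text{whenever $\phi(0)=0$ and $\phi\leq f_\ell$ on $[0,1]$.}
\end{equation}
Negative weights help because they let $f_\ell$ follow $\phi$ on scales finer than the sampling noise $N^{-1/2}$ of a single group.

\subsection{Proposed method for any monotone target}
In Theorems~\ref{thm:upper} and~\ref{thm:lower}, Corollary~\ref{cor:rate} and Proposition~\ref{prop:nonneg}, we assume
\[0<\alpha\leq\tfrac12,\qquad0<\delta\leq\tfrac14,\qquad0<\eta\leq\delta/2.\]
We use the notation
\[\rho=\frac{\log(1/\eta)}{\sqrt{N\min\{N,\log K\}}},\qquad\phi^\gamma(p)=\phi\big(\min\{1,(\sqrt p+\gamma)^2\}\big).\]
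Thus $\phi^\gamma$ is the target $\phi$ shifted by $\gamma$ on the square-root scale.

\begin{theorem}[Control of any monotone target]\label{thm:upper}
Let $\phi:[0,1]\to[0,1]$ be nondecreasing with $\phi(0)=0$. Let $N\geq1$, $K\geq70\,\delta\eta^{-2}\log(1/\eta)$, and $\gamma=512\rho$. There is an explicit instance of signed HCP, depending only on $(\phi,\delta,\eta,K,N)$, such that for every distribution,
\[\EE{\phi(\aD(\Xt))}\leq\delta.\]
Moreover, $\PP{T\leq t}\geq1-\eta$ for every $t\in\R$ with $\EE{\phi^\gamma(p_t(X))}\leq\delta-\eta$.
\end{theorem}

No continuity is required of $\phi$ or of the scores. For $\phi(p)=\One{p>\alpha}$ we have $\phi^\gamma(p)\leq\One{p>\alpha-2\gamma\sqrt\alpha}$. Hence signed HCP has resolution $1024\sqrt\alpha\,\rho$, whatever the score function.

\subsection{A matching lower bound}
The next result applies to every method. The method may be randomized, may use the features in any way, and need not return a set of the form $C_t$.

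\begin{theorem}[Lower bound for all methods]\label{thm:lower}
Let $\mathcal{X}=[0,1]$, $\mathcal{Y}=\R$ and $s(x,y)=|y|$, so that $C_1(x)=[-1,1]$.
\begin{enumerate}
\item[(a)] Let $K\geq1/\eta$ and $0<\eps\leq\min\{\alpha/2,\,c\sqrt\alpha\,\rho\}$, where $c=1/14000$. For any method with $(\alpha,\delta)$-coverage and any $M>0$, there is a distribution with
\[\PP{p_1(X)>\alpha-\eps}\leq\delta-\eta\qquad\text{and}\qquad\PP{\Leb(\Ch(\Xt))\geq M}\geq\frac{\eta}{2\delta}.\]
\item[(b)] Let $\eta=\delta/2$ and $K<(14\delta)^{-1}\log\frac1{2\delta}$. Then, for every $N$, no method has resolution $\eps\leq\alpha$.
\end{enumerate}
\end{theorem}

For $\eta=\delta/2$, part (a) says that the method is arbitrarily wider than the oracle at least a quarter of the time. Part (b) says that the condition on $K$ in Theorem~\ref{thm:upper} then has the right order. Since $\eta/(2\delta)>\eta$, the two theorems combine as follows.

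\begin{corollary}[Optimal resolution]\label{cor:rate}
Let $N\geq1$ and $K\geq70\,\delta\eta^{-2}\log(1/\eta)$. Let $\eps^*$ be the infimum of the resolutions that can be achieved for every sample space and score function. Then, up to universal constants,
\[\eps^*\asymp\min\left\{\alpha,\ \frac{\sqrt\alpha\,\log(1/\eta)}{\sqrt{N\min\{N,\log K\}}}\right\}.\]
\end{corollary}

\subsection{Comparison with nonnegative weights}\label{sec:nonneg}
Consider the rules
\begin{equation}\label{eqn:nonneg}
T=\inf\Big\{t:\frac1K\sum_{k=1}^K\ell(B_k(t))\leq\lambda\Big\},\qquad0=\ell(0)\leq\dots\leq\ell(N)=1,
\end{equation}
where $\ell$ and $\lambda$ are deterministic and may be tuned to all the parameters. This class contains HCP, HCP$^2$, and the higher-moment versions suggested by \citet{lbw}, run at any level. Taking $\ell(j)=\One{j\geq j_0}$, it also contains Double Conformal \citep{dunn} and the split method of \citet{duchi}.

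\begin{proposition}\label{prop:nonneg}
Take the spaces and score of Theorem~\ref{thm:lower}, with $\eta=\delta/2$ and $K\geq16/\delta$. If a rule of the form \eqref{eqn:nonneg} has resolution $\eps\in(0,\alpha/2]$, then
\[\eps^2\geq\frac{\alpha}{11N}\log\frac1{128\delta}.\]
\end{proposition}

For fixed $\alpha$ and $\delta<1/128$, these rules cannot improve on order $N^{-1/2}$, however many groups are available. Signed HCP attains order $(N\log K)^{-1/2}$, and reaches order $1/N$ once $\log K\geq N$.

\subsection{Remarks}
\subsubsection{Two repeats suffice when the score is good}
Corollary~\ref{cor:rate} describes the worst case. If the score fits the data well, one negative weight already improves on \eqref{eqn:old2} when $N=2$.

\begin{proposition}\label{prop:two}
Let $N=2$, $0<\eps<\alpha\leq\frac12$, $\delta\in(0,1)$, and $K\geq8/(\delta^2\eps^4)$. Put $a=\alpha-\eps$, and run signed HCP with $h=\delta/4$, the kernel
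\[\big(\ell(0),\ell(1),\ell(2)\big)=\eps^{-2}\big(a^2,\,-a(1-a),\,(1-a)^2\big),\]
and $(b,R,W)=\eps^{-2}\big((1-a)^2,\,1-a,\,a\big)$. Then for every distribution,
\[\PP{\aD(\Xt)>\alpha}\leq\delta,\qquad\EE{\aD(\Xt)^r}\leq\alpha^r\ \text{ for all $r\geq2$ with }\eps^{r-2}\geq\delta.\]
Moreover, if $t\in\R$ satisfies $\EE{(p_t(X)-a)^2}\leq\delta\eps^2/4$, then $\PP{T\leq t}\geq1-e^{-K\delta^2\eps^4/8}$.
\end{proposition}
\begin{proof}
Here $f_\ell(p)=(p-a)^2/\eps^2$. Also $WR\leq1/(4\eps^4)$, so $\Lambda\geq3\delta/4$. By \eqref{eqn:majorant},
\[\EE{(\aD(\Xt)-a)_+^2}\leq\delta\eps^2.\]
Markov's inequality gives the tail bound. Minkowski's inequality gives $\EE{\aD(\Xt)^r}^{1/r}\leq a+(\delta\eps^2)^{1/r}\leq\alpha$.

For the last claim, $\EE{L_k(t)}\leq\delta/4$ and $b/K\leq\delta/4$. So $T\leq t$ unless $K^{-1}\sum_kL_k(t)$ exceeds its mean by $\delta/4$. Apply Hoeffding's inequality with $R\leq\eps^{-2}$.
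\end{proof}

The case $r=2$ always applies, so this method retains second-moment coverage. Now suppose the law of the score given $X$ is continuous and does not depend on $X$. Then its $(1-\alpha+\eps)$-quantile is a valid choice of $t$, and we may let $\eps,\delta\to0$ slowly as $K\to\infty$. Two repeats therefore certify tail coverage, and coverage in any fixed moment, at a vanishing cost in level. To deduce the same tail bound from \eqref{eqn:old2}, one must run HCP$^2$ at level $\alpha\sqrt\delta$. For a poor score, the method of Proposition~\ref{prop:two} remains valid but may return $\mathcal{Y}$.

\subsubsection{More groups or more repeats?}
\citet{lbw} ask how a study should trade the number of groups against their size. For $(\alpha,\delta)$-coverage with $\eta=\delta/2$, our results answer this in the worst case. Order $\delta^{-1}\log(1/\delta)$ groups are necessary. For a fixed budget $KN$, the quantity $N\min\{N,\log K\}$ is decreasing in $K\geq3$. So, up to constants, it is optimal to collect that many groups and spend the rest of the budget on repeats.

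\section{Discussion}\label{sec:discussion}
Negative weights extend hierarchical conformal prediction from the first two moments of the conditional miscoverage rate to any bounded monotone target, and they attain the optimal resolution for tail coverage.

Several questions remain. The constants in Theorems~\ref{thm:upper} and~\ref{thm:lower} are far apart, and those in Theorem~\ref{thm:upper} are too large to guide practice. Since Theorem~\ref{thm:signed} allows any kernel, one could instead choose the kernel numerically; we have not tested this. Our lower bound concerns the indicator target, and other targets can be easier, as $\phi(p)=p^2$ shows. We also do not know the best way to adapt between the worst case and the favorable case of Proposition~\ref{prop:two}.

\appendix
\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:signed}}
\paragraph{Three thresholds.}
Let $n=K+1$ and $G=\sum_{k=1}^nL_k$. On $\R$, each $L_k$ is a right-continuous step function that jumps only at scores of group $k$. Taking infima over real $t$, define
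\begin{gather*}
T_k=\inf\{t:G(t)-L_k(t)+b\leq n\Lambda\},\\
T^-=\inf\{t:G(t)\leq n\Lambda\},\qquad T^+=\inf\{t:G(t)\leq n\Lambda-R\}.
\end{gather*}
Since $0\leq b-L_k(t)\leq R$, we have $T^-\leq T_k\leq T^+$. Since $T_n=T$, exchangeability of the groups gives
\begin{equation}\label{eqn:sym}\EE{L_n(T)}=\frac1n\,\EE{\sum_{k=1}^nL_k(T_k)}.\end{equation}

\paragraph{The effect of negative weights.}
Let $S_{k,[j]}$ be the $j$th largest score in group $k$. For all $t\in[-\infty,\infty]$,
\[L_k(t)=\ell_{N_k}(0)\One{t<\infty}+\sum_jw_{N_k,j}\One{S_{k,[j]}>t}.\]
Put $e_k=\sum_j(w_{N_k,j})_-\One{T^-<S_{k,[j]}\leq T^+}$. As $\ell_{N_k}(0)\geq0$, it follows that
\begin{equation}\label{eqn:almost}L_k(v)\leq L_k(u)+e_k\qquad\text{whenever }T^-\leq u\leq v\leq T^+.\end{equation}
For real $z$, the event $T^-<z\leq T^+$ implies
\[n\Lambda-R<\min_{t<z}G(t)\leq n\Lambda.\]
Given all $n$ groups, this confines $\Lambda$ to an interval of length $R/n$. For $h>0$, that has probability at most $R/(nh)$. Hence $\EE{e_k}\leq WR/(nh)$, which also holds when $W=h=0$.

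\paragraph{The upper bound.}
We have $G(T^-)\leq n\Lambda$. For $T^-<\infty$ this follows from right-continuity, and for $T^-=\infty$ from $G(\infty)=0\leq n\Lambda$. By \eqref{eqn:almost},
\[\sum_kL_k(T_k)\leq n\Lambda+\sum_ke_k.\]
So \eqref{eqn:sym} is at most $\EE{\Lambda}+WR/(nh)=\delta$.

\paragraph{The lower bound.}
Now $G(t)>n(\delta+h/2)\geq n\Lambda$ for $t$ below all scores, so $T^+>-\infty$. Let $L_k^*=\lim_{t\uparrow T^+}L_k(t)$. By the definition of $T^+$, we have $\sum_kL_k^*\geq n\Lambda-R$. We claim that
\[L_k(T_k)\geq L_k^*-e_k\quad\text{for every }k.\]
There are three cases.
\begin{itemize}
\item If $T_k<T^+$, use \eqref{eqn:almost} with $u=T_k$ and $v\uparrow T^+$.
\item If $T_k=T^+=\infty$, then $L_k(T_k)=L_k^*=0$, because $\ell_{N_k}(0)=0$.
\item If $T_k=T^+$ is finite, then $G-L_k$ jumps at $T_k$, by the definition of $T_k$. So $T_k$ is a score of another group, and hence not a score of group $k$. Thus $L_k(T_k)=L_k^*$.
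\end{itemize}
Summing over $k$, we find that \eqref{eqn:sym} is at least $\EE{\Lambda}-R/n-WR/(nh)$, as required.\qed

\subsection{The total weight of a polynomial}
\citet{vinayak} bound the individual Bernstein coefficients of Chebyshev polynomials on the exponential scale $d^2/N$. We need a bound on the total weight that has no polynomial factor in $N$.

\begin{lemma}\label{lem:weight}
If $f=f_\ell$ has degree at most $d$, where $d\leq N/2$ is an integer, then
\[\sum_{j=1}^N|\ell(j)-\ell(j-1)|\leq e^{4d^2/N}\int_0^1|f'(p)|\,dp.\]
\end{lemma}
\begin{proof}
Write $w_j=\ell(j)-\ell(j-1)$ and $\beta_j(p)=N\binom{N-1}{j-1}p^{j-1}(1-p)^{N-j}$. The $\beta_j$ are linearly independent probability densities, with $\sum_j\beta_j=N$ and $f'=\sum_jw_j\beta_j$. On polynomials of degree at most $d$, define
\[\mathcal{B}u=\frac1N\sum_{j=1}^N\beta_j\int_0^1\beta_ju,\qquad\mathcal{A}u=-\big(p(1-p)u'\big)'.\]

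We first recall the relation between these operators \citep{derriennic,berens}. The Bernstein--Durrmeyer operator $\mathcal{B}$ is self-adjoint in $L^2[0,1]$. It maps $p^i$ to
\[\frac{\EE{(B+1)\cdots(B+i)}}{(N+1)\cdots(N+i)},\qquad B\sim\Bin(N-1,p).\]
This is a polynomial of degree $i$ with leading coefficient $\lambda_i(N)=\prod_{j=1}^i\frac{N-j}{N+j}$. So the $i$th Legendre polynomial on $[0,1]$ is an eigenfunction of $\mathcal{B}$ with eigenvalue $\lambda_i(N)$. It is also an eigenfunction of $\mathcal{A}$, with eigenvalue $i(i+1)$. Now $\lambda_i(k)/\lambda_i(k+1)=1-\frac{i(i+1)}{k(k+1)}$, and $\lambda_i(k)\to1$ as $k\to\infty$. Therefore
\begin{equation}\label{eqn:product}\mathcal{B}^{-1}=\prod_{k\geq N}\Big(I-\frac{\mathcal{A}}{k(k+1)}\Big)^{-1}.\end{equation}

Next we show that $\|\mathcal{A}u\|_1\leq2d^2\|u\|_1$. Identify $u$ with the function $u((1+x_3)/2)$ on the unit sphere in $\R^3$. This preserves the $L^1$ norm, since $x_3$ is uniform under normalized surface measure. On such functions, direct differentiation gives
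\[\mathcal{A}=-(\mathcal{R}_1^2+\mathcal{R}_2^2),\qquad\mathcal{R}_i=x_i\partial_3-x_3\partial_i.\]
Each $\mathcal{R}_i$ preserves the polynomials of degree at most $d$ on $\R^3$, and is the angular derivative along a family of parallel circles. On each circle, such a polynomial is a trigonometric polynomial $g$ of degree at most $d$. The $L^1$ Bernstein inequality \citep[Chapter~X]{zygmund} states that $\int_0^{2\pi}|g'|\leq d\int_0^{2\pi}|g|$. Integrating over the circles shows that $\mathcal{R}_i$ has $L^1$ operator norm at most $d$ on these polynomials, which proves the claim.

For $k\geq N$ we have $2d^2/(k(k+1))\leq1/2$. Also $(1-x)^{-1}\leq e^{2x}$ on $[0,1/2]$. Bounding each factor of \eqref{eqn:product} by its Neumann series gives
\[\|\mathcal{B}^{-1}\|_{L^1\to L^1}\leq\exp\Big(\sum_{k\geq N}\frac{4d^2}{k(k+1)}\Big)=e^{4d^2/N}.\]
Finally, let $u=\mathcal{B}^{-1}f'$. Linear independence gives $w_j=\frac1N\int\beta_ju$, and so $\sum_j|w_j|\leq\|u\|_1$.
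\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Write $\kappa=\log(1/\eta)\geq\log8>2$ and $D=\sqrt{N\min\{N,\log K\}}$, so that $\gamma=512\kappa/D$. Put $\tau=\eta/8$.

If $|\sqrt q-\sqrt p|\leq\gamma/2$, then $\phi(p)\leq\phi^{\gamma/2}(q)\leq\phi^\gamma(p)$. Hence any random variable $\xi\in[0,1]$ with $\PP{|\sqrt\xi-\sqrt p|>\gamma/2}\leq\tau$ satisfies
\begin{equation}\label{eqn:smooth}\phi(p)\leq\tau+\EE{\phi^{\gamma/2}(\xi)}\leq\phi^\gamma(p)+\eta/4.\end{equation}
In each of two cases, we use this to construct an instance of signed HCP with
\begin{equation}\label{eqn:goal}\phi\leq f_\ell\leq\phi^\gamma+\eta/4,\qquad\Lambda\geq\delta-\eta/4,\qquad b/K\leq\eta/4.\end{equation}
The first property ensures $\ell(0)\geq0$.

\paragraph{Few groups: $K\leq\eta^{-16}$.}
Take $\ell(j)=\tau+\phi^{\gamma/2}(j/N)$, with $b=R=2$ and $W=h=0$. Here $D\leq4\sqrt{N\kappa}$, so $\gamma\geq128\sqrt{\kappa/N}$. The Bernoulli divergence satisfies $\mathrm{KL}(q\|p)\geq(\sqrt q-\sqrt p)^2$. So for $N\xi\sim\Bin(N,p)$, Chernoff's bound gives
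\[\PP{|\sqrt\xi-\sqrt p|>\gamma/2}\leq2e^{-N\gamma^2/4}\leq\tau.\]
Now \eqref{eqn:goal} follows from \eqref{eqn:smooth}, $\Lambda=\delta$, and $K\geq8/\eta$.

\paragraph{Many groups: $K>\eta^{-16}$.}
Let $r=\lceil\log(1/\tau)\rceil\leq2.5\kappa$ and $m=\lceil25/\gamma\rceil$. Let $Z\in[-\pi,\pi]$ have density proportional to the Jackson kernel
\[J(\theta)=\Big(\frac{\sin(m\theta/2)}{m\sin(\theta/2)}\Big)^{2r}.\]
This is an even trigonometric polynomial of degree $d=r(m-1)\leq62.5\kappa/\gamma\leq D/8$. It satisfies $J(\theta)\geq(2/\pi)^{2r}$ for $|\theta|\leq\pi/m$, and $J(\theta)\leq(\pi/(m|\theta|))^{2r}$ for $|\theta|\leq\pi$. Integrating these bounds,
\[\PP{|Z|>\gamma}\leq\frac{\pi}{2(2r-1)}\Big(\frac{\pi^2}{2m\gamma}\Big)^{2r-1}\leq\frac\pi2\,5^{1-2r}\leq e^{-r}\leq\tau.\]
Define $f$ by
\[f\big(\sin^2(\theta/2)\big)=\tau+\EE{\phi^{\gamma/2}\big(\sin^2((\theta+Z)/2)\big)}.\]
The right side is an even trigonometric polynomial of degree at most $d$. So $f$ is a polynomial of degree at most $d\leq N/8$, and we choose $\ell$ with $f_\ell=f$. Since $|\sin(\theta/2)|$ is $\frac12$-Lipschitz, \eqref{eqn:smooth} gives the first part of \eqref{eqn:goal}.

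The function $\phi^{\gamma/2}(\sin^2(\theta/2))$ has variation at most $2$ over a period, and convolution with a probability density does not increase variation. By evenness, $\int_0^1|f'|\leq1$. Also $4d^2/N\leq(\log K)/16$, so Lemma~\ref{lem:weight} gives $\sum_j|w_j|\leq K^{1/16}$. We may therefore take
\[W=R=K^{1/16},\qquad b=\max_j\ell(j)\leq3K^{1/16},\qquad h=\eta/4.\]
Then $WR/((K+1)h)\leq4\eta^{13}\leq\eta/8$ and $b/K\leq3\eta^{15}$. This gives the rest of \eqref{eqn:goal}.

\paragraph{Coverage and the oracle inequality.}
The bound $\EE{\phi(\aD(\Xt))}\leq\delta$ follows from \eqref{eqn:majorant} and \eqref{eqn:goal}. Now fix $t$ as in the theorem. The losses $L_k(t)$ are i.i.d., with mean $\EE{f_\ell(p_t(X))}\leq\delta-3\eta/4$. If their average exceeds this mean by at most $\eta/4$, then
\[\sum_{k=1}^KL_k(t)+b\leq K(\delta-\eta/4)\leq(K+1)\Lambda,\]
and so $T\leq t$.

With few groups, the losses lie in $[0,2]$ and have variance at most $2\delta$. Bernstein's inequality bounds the failure probability by
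\[\exp\Big(-\frac{K\eta^2/16}{2(2\delta+\eta/6)}\Big)\leq\exp\Big(-\frac{K\eta^2}{70\delta}\Big)\leq\eta.\]
With many groups, Hoeffding's inequality bounds it by $\exp(-K^{7/8}\eta^2/8)\leq\exp(-\eta^{-12}/8)\leq\eta$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Fix a method with $(\alpha,\delta)$-coverage, $M>0$, and $\eps\in(0,\alpha]$. Let $\mathcal{E}$ be the event $\Leb(\Ch(\Xt))\geq M$. For a probability measure $\mu$ on $[0,1]$, let $\bar\mu=\int\Bin(N,p)\,d\mu(p)$.

\paragraph{Reduction to testing.}
Define
\[Q_p=(1-p)\,\Unif[-1,1]+p\,\Unif[2,2+M/\eps].\]
Consider an auxiliary experiment in which the $X_k$ are i.i.d.\ uniform. Each group, including the test group, has its own independent $\xi_k\sim\mu$ and draws its responses from $Q_{\xi_k}$. Let $\psi(\mu)$ be the probability of $\mathcal{E}$ in this experiment. The counts $B_k(1)$ are i.i.d.\ from $\bar\mu$. Given the calibration counts, the law of $(\mathcal{D},\Xt)$ does not depend on $\mu$. Hence
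\begin{equation}\label{eqn:test}\psi(\mu)=\int\Psi\,d\bar\mu^{\otimes K}\quad\text{for a fixed function }\Psi:\{0,\dots,N\}^K\to[0,1].\end{equation}

We approximate this experiment by true repeated-measurement models. Divide $[0,1]$ into $n$ equal cells, and draw labels $\zeta_1,\dots,\zeta_n$ i.i.d.\ from $\mu$. Let $P_\zeta$ have $X$ uniform, with $Y\mid X\sim Q_{\zeta_i}$ on cell $i$. The $K+1$ features lie in distinct cells with probability at least $1-\binom{K+1}2/n$. So, averaging over $\zeta$, the joint law of $\mathcal{D}$, $\Xt$ and the label at $\Xt$ converges in total variation to its law in the auxiliary experiment. This has two consequences.
\begin{enumerate}
\item[(i)] \emph{For every $\nu$, we have $(1-\psi(\nu))\,\nu([\alpha+\eps,1])\leq\delta$.}

Indeed, if $\Leb(C)<M$ and $p\geq\alpha+\eps$, then $Q_p(\R\setminus C)>p(1-\eps)\geq\alpha$. So under each $P_\zeta$, the probability that $\mathcal{E}$ fails and the test label is at least $\alpha+\eps$ is at most $\delta$. Average over $\zeta$ and let $n\to\infty$. In the limit, the test label is independent of $\mathcal{E}$.

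\item[(ii)] \emph{If $\mu((\alpha-\eps,1])<\delta-\eta$ and $\psi(\mu)>\beta$, then some $P_\zeta$ has both $\PP{p_1(X)>\alpha-\eps}\leq\delta-\eta$ and $\PP{\mathcal{E}}>\beta$.}

Indeed, by the law of large numbers, $\zeta$ has the first property with probability tending to one. The average over $\zeta$ of the probability of $\mathcal{E}$ tends to $\psi(\mu)$.
\end{enumerate}

\paragraph{Part (b).}
Take $M=3$. Let $\nu$ and $\mu$ be Bernoulli distributions with means $2\delta$ and $\delta/4$. Then $\chi^2(\bar\nu\|\bar\mu)\leq14\delta$, and $\psi(\nu)\geq1/2$ by (i). By \eqref{eqn:test} and Cauchy--Schwarz,
\[1/4\leq\psi(\nu)^2\leq\psi(\mu)\,e^{14K\delta}.\]
Thus $\psi(\mu)>\delta/2=\eta$, and (ii) shows that the method does not have resolution $\eps$.

\paragraph{Part (a): two close mixtures suffice.}
Let $\delta_0=\delta-\frac32\eta$ and $\delta_1=\delta+\eta$. We will show that there are $\mu,\nu$ with
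\begin{equation}\label{eqn:pair}\mu((\alpha-\eps,1])\leq\delta_0,\qquad\nu([\alpha+\eps,1])\geq\delta_1,\end{equation}
and $\|\bar\mu-\bar\nu\|_1<\eta/K$. The $K$-fold products are then within $\eta/2$ in total variation. By (i), \eqref{eqn:test} and $\delta\leq1/4$,
\[\psi(\mu)\geq\frac{\eta}{\delta+\eta}-\frac\eta2\geq\frac{2\eta}{3\delta}-\frac{\eta}{8\delta}>\frac{\eta}{2\delta}.\]
Part (a) then follows from (ii). Suppose from now on that no such pair exists.

\paragraph{A separating polynomial.}
The vectors $\bar\nu-\bar\mu$ arising from \eqref{eqn:pair} form a convex set at $\ell^1$ distance at least $\eta/K$ from the origin. By separation, there is $v\in[-1,1]^{N+1}$ with
\[\int f_v\,d\nu-\int f_v\,d\mu\geq\eta/K\]
for all such pairs. Let $f=f_v-\min_{[0,1]}f_v$. This polynomial is nonnegative on $[0,1]$, and its Bernstein coefficients lie in $[-2,2]$. Put $H=\max_{[0,1]}f$ and $H_0=\max_{[0,\alpha-\eps]}f$.

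Let $\nu$ put mass $\delta_1$ at $\alpha+\eps$ and the rest at a zero of $f$. Let $\mu$ put mass $\delta_0$ where $H$ is attained and the rest at a point of $[0,\alpha-\eps]$ where $H_0$ is attained. Then
\[\delta_1f(\alpha+\eps)\geq\delta_0H+(1-\delta_0)H_0+\eta/K.\]
In particular, $f(\alpha+\eps)\geq2\eta/K\geq2/K^2$. Rescale $f$ so that $f(\alpha+\eps)=1$. Its Bernstein coefficients are now at most $K^2$ in absolute value. Since $H\geq1$, the last display also gives
\begin{equation}\label{eqn:shape}H\leq\frac{\delta_1}{\delta_0}\leq6,\qquad H_0\leq\frac{\delta_1-\delta_0}{1-\delta_0}\leq4\eta.\end{equation}

\paragraph{Growth off the real line.}
Let $g(z)=f(\sin^2z)$ and $D=\sqrt{N\min\{N,\log K\}}$. On the real line, $|g|\leq6$. We claim that
\begin{equation}\label{eqn:growth}|g(x+iy)|\leq6e^{4D|y|}\qquad\text{for }|y|\leq(\log K)/D.\end{equation}
If $\log K\geq N$, then $D=N$. As $g$ is a trigonometric polynomial of degree at most $2N$, the maximum principle gives $|g(x+iy)|\leq6e^{2N|y|}$.

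If $\log K<N$, use the identity $|\sin z|^2+|\cos z|^2=\cosh2y\leq e^{2y^2}$ in the Bernstein expansion of $f$. This gives $|g(x+iy)|\leq K^2e^{2Ny^2}$. The right side equals $K^4$ at $|y|=\sqrt{(\log K)/N}=(\log K)/D$. Hadamard's three-lines theorem now gives \eqref{eqn:growth}.

Let $r=\lfloor\log_8(1/\eta)\rfloor\geq1$, so that $\frac15\log(1/\eta)\leq r\leq\log K$. Cauchy's estimate on discs of radius $r/D$ gives
\begin{equation}\label{eqn:deriv}|g^{(r)}(x)|/r!\leq6\,(e^4D/r)^r\qquad\text{for all }x\in\R.\end{equation}

\paragraph{The polynomial cannot rise quickly.}
Let $\theta_\pm=\arcsin\sqrt{\alpha\pm\eps}$ and $\Delta=\theta_+-\theta_-$. Since $p(1-p)\geq3\alpha/8$ on $[\alpha/2,3\alpha/2]$,
\[\Delta=\int_{\alpha-\eps}^{\alpha+\eps}\frac{dp}{2\sqrt{p(1-p)}}\leq\frac{2\eps}{\sqrt\alpha}\leq\sqrt\alpha\leq2\theta_-.\]
The nodes $\theta_--j\Delta/r$, for $j=0,\dots,r-1$, therefore lie in $[-\theta_-,\theta_-]$. On that interval $|g|\leq4\eta$, by \eqref{eqn:shape}. Interpolate $g$ at these nodes and evaluate at $\theta_+$. The $j$th Lagrange basis polynomial has absolute value
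\[\prod_{i\neq j}\frac{r+i}{|i-j|}\leq\binom{2r-1}r\binom{r-1}j\]
at $\theta_+$, and these bounds sum to at most $8^{r-1}$. Every node is within $2\Delta$ of $\theta_+$. So the interpolation remainder formula and \eqref{eqn:deriv} give
\[1=g(\theta_+)\leq4\eta\cdot8^{r-1}+6\,(2e^4D\Delta/r)^r\leq\tfrac12+6\,(2e^4D\Delta/r)^r.\]
It follows that $2e^4D\Delta/r\geq12^{-1/r}\geq1/12$. Therefore
\[\eps\geq\frac{\sqrt\alpha\,\Delta}2\geq\frac{\sqrt\alpha\,r}{48e^4D}\geq\frac{\sqrt\alpha\,\rho}{240e^4}>c\sqrt\alpha\,\rho,\]
which contradicts the assumption on $\eps$.\qed

\subsection{Proof of Proposition~\ref{prop:nonneg}}
Take $Y\mid X\sim Q_{p(X)}$, with $Q_p$ as above and with $p(X)$ having a law $\mu$ that we choose. Write $f=f_\ell$ and $\bar L=K^{-1}\sum_k\ell(B_k(1))$. By monotonicity, $T\leq1$ if and only if $\bar L\leq\lambda$. The average $\bar L$ has mean $u=\int f\,d\mu$ and variance at most $u/K$.

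Suppose that $\mu((\alpha-\eps,1])\leq\delta/2$ and $u\geq\delta/2$. Resolution $\eps$ gives $\PP{\bar L\leq\lambda}\geq7/8$. Chebyshev's inequality gives $\PP{\bar L\leq u/2}\leq4/(Ku)\leq1/2$. Hence $\lambda>u/2$. Taking $\mu$ Bernoulli with mean $\delta/2$ shows that $\lambda>\delta/4$. Taking $\mu$ to be the point mass at $\alpha-\eps$ shows that $f(\alpha-\eps)\leq2\lambda$. (If $f(\alpha-\eps)<\delta/2$, this already follows from $\lambda>\delta/4$.)

Next let $\mu$ put mass $2\delta$ at $\alpha+\eps$ and the rest at $0$. Coverage forces $\PP{T\leq1}\leq1/2$. So Markov's inequality gives $1/2\leq2\delta f(\alpha+\eps)/\lambda$.

Finally, apply Cauchy--Schwarz to the likelihood ratio of $\Bin(N,\alpha+\eps)$ against $\Bin(N,\alpha-\eps)$, using $\ell^2\leq\ell$:
\[\frac{\lambda^2}{16\delta^2}\leq f(\alpha+\eps)^2\leq f(\alpha-\eps)\Big(1+\frac{4\eps^2}{(\alpha-\eps)(1-\alpha+\eps)}\Big)^N\leq2\lambda\,e^{11N\eps^2/\alpha}.\]
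Since $\lambda>\delta/4$, we obtain $e^{11N\eps^2/\alpha}\geq1/(128\delta)$.\qed

\end{document}
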